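# Gauge symmetry breaking without Bose-Einstein condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose-Einstein condensation is known to imply gauge symmetry breaking in the sense of the Bogolubov quasiaverages. We prove that the converse is false for interacting bosons in three-dimensional periodic cubes. For a fixed bounded, radial, integrable and superstable pair potential, at a fixed positive temperature and chemical potential, the quasiaverage of the field is nonzero, while the zero mode of the Gibbs state holds at most a power of $\log V$ particles. The example sits at a first-order transition between a normal gas and a condensed liquid. At this point the phase average of the quasiaverages differs from the Gibbs state, and sources vanishing as a power of the volume do not reproduce the quasiaverages.

## 1. Introduction

The relations between Bose-Einstein condensation (BEC) and gauge symmetry breaking are surveyed by Yukalov [1]. They rest on theorems of Ginibre [2], Roepstorff [3], Lieb, Seiringer and Yngvason [4,5], and Sütő [6]: ordinary BEC implies BEC in the sense of quasiaverages, and the latter is equivalent to symmetry breaking. Three questions remain.

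Does symmetry breaking imply ordinary BEC? This problem was left open in [5].

Is the gauge invariant state always the phase average of the quasiaverages, as in Eq. (53) of [1]?

Can the source be removed as a power of the volume, as in Eq. (22) of [1]?

We answer all three in the negative. The closest earlier examples, discussed by Wreszinski and Zagrebnov [7], are the ideal gas in strongly anisotropic boxes and a model whose interaction is diagonal in the occupation numbers. Neither is a gas with a pair potential in a cube.

A counterexample requires a proof of condensation. This has recently been achieved for dilute repulsive gases [8], but we need it with long-range attraction, uniformly up to a coexistence point. As in [8], we combine entropy estimates with a second moment over random routes, a method going back to [9]. Inequalities (23) and (30) below also have counterparts in [8]. The transition comes from the Kac mechanism [10]; for long-range potentials producing classical transitions, see [11,12]. We also use auxiliary bonds in the manner of [13] and a tree count in the manner of [14]. No theorem of [8] or [12] is assumed.

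## 2. Method of quasiaverages

We set $\hbar=2m=1$ and consider spinless bosons in a periodic cube of volume $V=L^3$, with

$$H=-\sum_i\Delta_i+\sum_{i<j}v_L(x_i-x_j)-\mu N,\qquad H_\nu=H+\nu\sqrt V\,(a_0+a_0^\dagger). \tag{1}$$

There are two standard prescriptions for $v_L$. The *nearest image* prescription evaluates $v$ at the shortest separation on the torus. The *image sum*, which corresponds to the Hamiltonian of [4,5], is $v_L(x)=\sum_{z\in\mathbb Z^3}v(x+Lz)$. With $N_0=a_0^\dagger a_0$, the known implication reads

$$\lim_{V\to\infty}\frac{\langle N_0\rangle}{V}\le\lim_{\nu\to0}\lim_{V\to\infty}\frac{|\langle a_0\rangle_\nu|^2}{V}. \tag{2}$$

**Theorem 1.** *There are $\beta<\infty$, $\mu_*$, and a bounded, Lipschitz, radial, integrable, superstable potential $v$ of positive type such that, with the nearest image prescription and $L\to\infty$,*

$$\langle N_0\rangle\le(\log L)^C\qquad(\mu=\mu_*), \tag{3}$$

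$$\liminf\ \langle N_0\rangle/V\ge2\qquad(\mu>\mu_*\text{ close to }\mu_*), \tag{4}$$

$$\liminf\ |\langle a_0\rangle_\nu|^2/V\ge1\qquad(\mu=\mu_*,\ \text{every }\nu>0). \tag{5}$$

**Theorem 2.** *For the image sum there are $\beta$, $\mu_*$, a potential with the same properties but even instead of radial, and a sequence of cubes along which (4) and (5) hold, while $\langle N_0\rangle/V\to0$ at $\mu_*$.*

The parameters are fixed in this order: $\beta$; the constants of Section 9; the coupling $g$; the constants of Section 8; a range $d_0$ and an accuracy $\eta$; the initial scale $k_0$ of the attraction. Only then does $L$ tend to infinity.

## 3. Reference gas

Let $\omega=\pi/6$ be the volume of a ball of unit diameter. Let $w$ be the convolution of its indicator with itself, divided by $\omega^2$. Then $w\ge0$, $\hat w\ge0$, $\int w=1$, and $w$ has unit range. Put $b=w(0)/2=3/\pi$.

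Let $f_0(\rho)$ be the free energy density for the potential $gw$. It is the same for periodic and Dirichlet conditions, and the Dirichlet limit is uniform on bounded density intervals [15]. Let $p_c\propto\beta^{-5/2}$ and $\rho_c\propto\beta^{-3/2}$ be the critical pressure and density of the ideal gas.

**Lemma 1.** *For large $\beta$ there are $\kappa<1/10$, $c_0$, $\lambda_1$, all positive, with the following property. Let $g$ be small, and put $\alpha=g-c_0g^2$, $\lambda_0=\omega/4\beta$, $\mu_1=-2bg$, $\mu_2=-(1-\kappa)bg$. For $\mu\in[\mu_1,\mu_2]$, each minimizer of $h(\rho)=f_0(\rho)-\alpha\rho^2/2-\mu\rho$ lies in one of the windows*

$$0<\rho<1/20\quad\text{(gas)},\qquad\lambda_0<\alpha\rho<\lambda_1\quad\text{(liquid)}. \tag{6}$$

*Only the first occurs at $\mu_1$, and only the second at $\mu_2$.*

*Proof.* Take $N=\rho V$ particles on a torus of integer side. If $N(x)$ counts those in the ball centered at $x$, then

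$$\sum_{i<j}w(x_i-x_j)=\frac{\rho^2V}2-bN+\frac1{2\omega^2}\int(N(x)-\omega\rho)^2dx. \tag{7}$$

Dropping the integral gives

$$h(\rho)\ge-p_c-(\mu+bg)\rho+c_0g^2\rho^2/2. \tag{8}$$

To improve this, note that for a small absolute $\kappa$ every Poisson variable $X$ satisfies

$$E\,e^{-t(X-y)^2/2+\kappa tX}\le1\qquad(0<t\le1,\ 0\le ty\le1). \tag{9}$$

Indeed, let $z=EX$. A Gaussian transformation, with $\xi$ standard normal, bounds the left side by

$$e^{2\kappa tz}Ee^{-z(1-\cos\sqrt t\xi)}\le e^{2\kappa tz}(1-c\min\{1,tz\}).$$

This settles $tz\le1$. For $tz>1$, the exponent in (9) is at most $2\kappa-t(X-y)^2/4$, and the same transformation gives $e^{2\kappa}(1-c')$.

By the Golden-Thompson inequality, the interaction may be averaged over the positions of the ideal gas. Bound its canonical weight by the grand canonical one at a negative chemical potential. The positions then form a mixture of Poisson processes [16]. Write the integral in (7) as an average of sums over translates of $\mathbb Z^3$, and use Jensen's inequality. The balls of one translate are disjoint, so (9) applies independently to each, with $t=\beta g/\omega^2$ and $y=\omega\rho$. Sending the auxiliary chemical potential to zero yields

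$$h(\rho)\ge-p_c-(\mu+bg)\rho+2\kappa bg\rho\ge-p_c+\kappa bg\rho\qquad(g\rho\le\omega/\beta). \tag{10}$$

The ideal gas as a trial state shows that $h$ has slope $-\infty$ at zero and that $\min h\le-p_c+g(\rho_c^2+2b\rho_c)$. For large $\beta$, (8) and (10) now give (6) and the statement at $\mu_1$.

At $\mu_2$, take the pure quasifree state with condensate density $u/g$ and with $\langle a_k^\dagger a_k\rangle=\gamma$, $\langle a_ka_{-k}\rangle=-\sqrt{\gamma(\gamma+1)}$ for $0<|k|\le k_1$. Its energy density is at most

$$\frac{g\rho^2}2+u\left(\gamma-\sqrt{\gamma(\gamma+1)}\right)\int_{|k|\le k_1}\frac{\hat w\,dk}{(2\pi)^3}+C(\gamma,k_1).$$

The coefficient of $u$ tends to $-b$ as $\gamma,k_1\to\infty$. Hence $\min h\le C-\kappa bu/2+c_0u^2/2+O(g)$. For large $u$ and $c_0=u^{-2}$ this is below $-p_c$, so (10) excludes the gas. ∎

## 4. Pair potential

Let $K_j$ be the convolution of $w$ with $r^{-3}w(x/r)$, where $r=2^{j-1}$. It is of positive type, has unit integral and range at most $2^j$, and $|\nabla K_j|\le C2^{-4j}$. With a small absolute $\delta>0$, put

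$$\alpha_k=\alpha\min\{1,(2k_0/k)^\delta\},\qquad a_j=\alpha_{j-1}-\alpha_j,\qquad J=\sum_ja_jK_j. \tag{11}$$

The potential is $v=gw-J-J'$. For Theorem 1, $J'=0$. For Theorem 2 we add *satellites* along a coordinate vector $\hat e$:

$$J'(x)=\sum_{i\ge1}\frac{t_i}2\left[w(x-L_i\hat e)+w(x+L_i\hat e)\right],\qquad L_i=2^{n_i+2},\quad t_i=\frac{\alpha_{n_i}}{\sqrt{n_i}}, \tag{12}$$

where $n_i=(2k_0)^{4^i}$. Sections 4–9 cover both cases.

In this section and the next, constants may depend on $\beta$ and $g$, but not on $k_0$, $L$, or bounded $\mu$. For a length $\ell$, put $k=\lfloor\log_2\ell\rfloor\ge k_0$ and $e_\ell=\alpha_k/\sqrt k$. The errors below are controlled by

$$\ell^{-1/2}+\sum_ja_j2^{-|j-k|}\le\frac{C\alpha_k}k,\qquad\sum_it_i\min\{1,L_i/\ell\}\le Ce_\ell. \tag{13}$$

Divide space into *cells* $c$ of side between $1/4$ and $1/2$, containing $N_c$ particles. Let $F_\ell(N)$ be the canonical Dirichlet free energy in a cube of side $\ell$, and put

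$$G_\ell(\rho)=\ell^{-3}F_\ell(\rho\ell^3)-\alpha_k\rho^2/2.$$

For large $k_0$ we have $\hat v\ge c_0g^2\hat w/2$. Omitting the kernels with $j>k$ improves this bound by $\alpha_k\hat w$, and their sum is at most $Ce_\ell/\ell^3$. Together with a product trial state, this gives

$$\sum_{i<j}v(x_i-x_j)\ge c\sum_cN_c^2-CN,\qquad c\rho^2-C\le G_\ell(\rho)\le C(1+\rho^2). \tag{14}$$

The first bound also holds on large tori. At bounded density, the mean kinetic energy and the mean of $\sum N_c^2$ are therefore $O(\ell^3)$. Dilating the Gibbs state then gives $F_{\ell-4}(N)\le F_\ell(N)+Ce_\ell\ell^3$.

We use Fock space localization [17]. Given disjoint cubes $Q$ of side $\ell$, let $\theta$ vanish outside them and rise to $\pi/2$ within unit distance of their boundaries. The isometry $\psi\mapsto(\psi\sin\theta,\psi\cos\theta)$ declares each particle *inner*, with probability $\sin^2\theta$, or *outer*. It preserves the entropy $S(\Gamma)$ of a state $\Gamma$ and adds $\sum_i|\nabla\theta(x_i)|^2$ to the kinetic energy.

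Let $\mathbf N=(N_Q)$ be the inner particle numbers, $H_Q$ the inner Hamiltonians without chemical potential, and $\Gamma_{\mathbf N}$ the conditional outer state. Then

$$\sum_Q\beta\Gamma(H_Q)-S(\Gamma)\ge\sum_Q\left[\beta EF_\ell(N_Q)-\log(e+eEN_Q)\right]-ES(\Gamma_{\mathbf N}). \tag{15}$$

This is positivity of the relative entropy with respect to the mixture, over $\mathbf N$, of $\Gamma_{\mathbf N}$ times canonical states in the cubes. The logarithms bound the entropy of $\mathbf N$.

**Lemma 2.** *The pressure $p(\mu)=\lim_\ell\max_\rho[\mu\rho-G_\ell(\rho)]$ exists, and*

$$D_\ell(\rho):=G_\ell(\rho)-\mu\rho+p(\mu)\ge-Ce_\ell. \tag{16}$$

*If $\ell'\ge\ell^{3/2}$, $k'=\lfloor\log_2\ell'\rfloor$ and $r$ is bounded, then some $\rho$ satisfies*

$$D_\ell(\rho)+\tfrac12\alpha_{k'}(\rho-r)^2\le D_{\ell'}(r)+Ce_\ell. \tag{17}$$

*Proof.* Tile a large cube with independent canonical states in cubes of side $\ell$, separated by unit gaps. They do not repel each other. The kernels with $j>k$ give an attraction of at least $(\alpha_k-C\alpha_k/k)\rho^2/2$ per unit volume. Thus the lower limit of the maxima is at least $\mu\rho-G_\ell(\rho)-Ce_\ell$ for bounded $\rho$. With (14), this proves existence and (16).

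For (17), localize the canonical state of the cube $\ell'$ in a grid of side $\ell$ with uniformly random position. Drop all repulsion except that inside the $H_Q$. The outer particles occupy a fraction $C/\ell$ of space, and their free energy is bounded below using the ideal gas at chemical potential $-1$.

A kernel with $j\le k$ connects different cubes with probability at most $C2^{j-k}$, and a satellite with probability at most $CL_i/\ell$. For $k<j\le k'$, replace $K_j$ by its maximum over each pair of cubes and use $2N_QN_{Q'}\le N_Q^2+N_{Q'}^2$. This bounds its attraction by $\frac12a_j(1+C2^{k-j})\sum_QN_Q^2/\ell^3$. The kernels with $j>k'$ contribute $O(\alpha_k/k)$ per unit volume.

By (13) and (15), the density $\rho$ of a randomly chosen cube satisfies $E\rho=r+O(\ell^{-1/2})$ and

$$G_{\ell'}(r)\ge EG_\ell(\rho)+\tfrac12\alpha_{k'}(E\rho^2-r^2)-Ce_\ell.$$

Hence (17) holds on average, and so for some $\rho$. ∎

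For a torus, define $n$ by $2^n\le L/4<2^{n+1}$ and put $\ell_k=2^{k-n}L/4$. Call $r$ *admissible* for $\mu$ if for each $k_0\le k\le n$ there is $r_k$ with

$$D_{\ell_k}(r_k)\le Ce_{\ell_k},\qquad(r_k-r)^2\le C/\sqrt k. \tag{18}$$

Both one-sided derivatives $p'_\pm(\mu)$ are admissible; in fact they satisfy (18) for every $k\ge k_0$. To see this, take $k'=2^ik$ and $s=\alpha_{k'}k'^{-1/4}$. Let $r_{k'}$ maximize $(\mu\pm s)\rho-G_{\ell_{k'}}(\rho)$. By (17) with $\ell'\to\infty$, the maximum is at least $p(\mu\pm s)-Ce_{\ell_{k'}}$. Hence $D_{\ell_{k'}}(r_{k'})\le Cs$. Inequality (16) at $\mu$ and $\mu\pm2s$ shows that $r_{k'}\to p'_\pm(\mu)$ as $i\to\infty$. Apply (17) successively at the levels $j=k'/2,\ldots,k$. This gives

$$D_{\ell_j}(r_j)\le C(e_{\ell_j}+s),\qquad|r_j-r_{2j}|\le C(j^{-1/4}+k'^{-1/8}).$$

Summing and taking $i$ large proves (18).

As $k_0\to\infty$, $G_{\ell_{k_0}}$ tends to $f_0-\alpha\rho^2/2$. For large $k_0$, admissible densities are therefore close to minimizers of $h$ and lie in the windows (6). By convexity, there is $\mu_*\in(\mu_1,\mu_2)$ such that $p'_\pm$ lie in the gas window on $[\mu_1,\mu_*)$ and in the liquid window on $(\mu_*,\mu_2]$.

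## 5. Stability conditions

Sections 5–9 concern the following torus system. The pair potential is $gw-A$, where $A$ is the periodization of $\sum_{j\le n}a_jK_j+J'$ plus a nonnegative remainder. The remainder and its gradient are at most $C\alpha_n/(nV)$. The chemical potential is

$$\mu'=\mu+\alpha_n\sigma,\qquad\mu\in[\mu_1,\mu_2],\qquad\sigma\in I=[r_-,r_+],$$

where $r_\pm$ are admissible for $\mu$ and lie in the same window. Let $\Gamma_0$ be the Gibbs state. For another state $\Gamma$, let $\Delta=S(\Gamma|\Gamma_0)$, which is $\beta$ times its excess free energy.

The attraction within distance $d_0\ge1$ of $x$ is dominated by the field

$$\Phi(x)=\sum_i\max_{|y|\le d_0}A(x+y-x_i).$$

Call a positive measure $m$ *thin* if every cube of side $r\ge1$ has mass at most $r$. Its total mass is $|m|$. We regard $N_c$ as a function of $x\in c$.

**Lemma 3.** *Given $d_0$ and $0<\eta\le g$, let $k_0$ and then $L$ be large. For all $\Gamma$ and thin $m$,*

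$$\int\Gamma\big(\operatorname{dist}(\Phi,\alpha I)^2\big)\,dm\le\eta^2(|m|+\Delta), \tag{19}$$

$$\int\Gamma(g^2N_c^2)\,dm\le C_1(|m|+g\Delta), \tag{20}$$

*where $C_1$ does not depend on $g$ or $d_0$.*

*Proof.* Let $\|u\|$ be the supremum of $\int\Gamma(u)\,dm'$ over thin $m'$ with $|m'|\le|m|$. Put $Y=|m|+\Delta+\|N_c^2\|$.

Localize $\Gamma$ in any family of cubes from the grid of side $\ell=\ell_k$. Let $I_k$ be the interval spanned by the approximants (18) of $r_\pm$. For each cube, let $\rho=N_Q/\ell^3$ and let $\rho'$ be the nearest point of $I_k$. Keep the outer state, and replace the inner particles by the canonical state of $\rho'\ell^3$ particles in the concentric cube of side $\ell-4$. These feel no repulsion from outside.

The kernel $\sum_{k<j\le n}a_jK_j$ is of positive type. Its attraction is thus convex in the particle density, and its increase is at least the linear term. Put $\rho_j(x)=\sum_iK_j(x-x_i)$, and let $\sigma_Q$ be the average over $Q$ of

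$$\alpha_k^{-1}\Big(\alpha_n\sigma+\sum_{k<j\le n}a_j\rho_j\Big).$$

By (15) and concavity of entropy, the free energy changes by at most $\ell^3\sum_Q$ of the mean of

$$D_\ell(\rho')-D_\ell(\rho)+\alpha_k\left[\tfrac12(\rho'^2-\rho^2)-\sigma_Q(\rho'-\rho)\right]+\mathcal E_Q. \tag{21}$$

The error $\mathcal E_Q$ has three sources:

- localization and dilation;
- the old attraction between the inner particles of $Q$ and all others, through the kernels $j\le k$, the satellites and the remainder;
- the variation over $Q$ of the kernels $j>k$, and their action inside $Q$.

By (13), $\mathcal E_Q$ is at most $Ce_\ell$ times a convex combination of averages of $1+N_c^2$. The averages run over the $2^j$-neighborhoods of $\partial Q$ and over translates of $Q$.

By (16) and (18), $D_\ell(\rho')-D_\ell(\rho)\le Ce_\ell$. The bracket in (21) is at most $\operatorname{dist}(\sigma_Q,I_k)^2-(\rho-\rho')^2/4$. The total change cannot be less than $-\Delta/\beta$. Apply this to the family of all cubes for which the resulting upper bound has negative mean.

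Now weight each cube by $m'(Q)\le\ell$. Spreading these masses uniformly over any of the averaging sets gives a thin measure, up to an absolute factor. Indeed, a cube of side $r\le\ell$ contains at most a fraction $C(r/\ell)^2$ of a boundary layer. Convolution with a probability density also preserves thinness.

Let $U_k=\|\operatorname{dist}(\rho_Q,I)^2\|$, where $\rho_Q$ is the density of the level $k$ cube containing $x$, and let $U_j'=\|\operatorname{dist}(\rho_j,I)^2\|$. Convexity of the squared distance gives, with an absolute $C_0$,

$$U_k\le\frac{CY}{\sqrt k}+C_0\sum_{k<j\le n}\frac{a_j}{\alpha_k}U_j',\qquad U_j'\le C_0U_{\lceil j/2\rceil}+C2^{-j}Y\quad(j>2k_0). \tag{22}$$

The second inequality follows by replacing $K_j$ with its averages over cubes of level $\lceil j/2\rceil$. Since $a_j\le\delta\alpha_k/(j-1)$, the number $U=\max_k\sqrt k\,U_k$ satisfies $U\le CY+U/2$ for a small absolute $\delta$. Hence $U_j'\le CY/\sqrt j$.

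The kernel of $\Phi$ differs from $\sum_{j\le n}a_jK_j$ by a kernel whose cell maxima have sum $o(1)$ as $k_0\to\infty$. By the Cauchy-Schwarz inequality, the field $\phi$ of any such kernel has $\|\phi^2\|=o(1)Y$. Since also $\alpha_n\to0$,

$$\|\operatorname{dist}(\Phi,\alpha I)^2\|\le o(1)Y.$$

It remains to bound $Y$. For a union $\mathcal C$ of cells, localize with $\theta=\frac\pi2(1-\operatorname{dist}(x,\mathcal C))_+^2$, so that $|\nabla\theta|^2\le C\theta$, and discard the inner particles. Let $y_c$ be the sum of $\theta(x_i)$ over the cell $c$. Subadditivity of entropy and the ideal gas bound show that the free energy falls by at least

$$\sum_{c\text{ near }\mathcal C}\Gamma\left[c'gy_c^2-C(1+\Phi_c)y_c-C\right],$$

where $\Phi_c$ is the field at the center of $c$. These constants are independent of $g$. On $\mathcal C$ we have $y_c\ge N_c$. Complete the square, assign the negative terms to adjacent cells of $\mathcal C$, and choose $\mathcal C$ to consist of the cells with positive contribution. This gives

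$$\|g^2N_c^2\|\le C(|m|+\|\Phi^2\|+g\Delta).$$

The last estimate and the bound on $\operatorname{dist}(\Phi,\alpha I)$ imply $Y\le C(|m|+\Delta)$. Then (19) follows, and (20) follows from $\alpha r_+\le\lambda_1$. ∎

## 6. Local fluctuations

From now on, constants are independent of $g$ unless stated otherwise. For a self-adjoint $\chi$ with $\langle\chi^2\rangle=1$,

$$S(\chi\Gamma_0\chi|\Gamma_0)\le\langle\chi^2\log\chi^2\rangle+\tfrac\beta2\langle[\chi,[H,\chi]]\rangle. \tag{23}$$

Indeed, $\Gamma_0^{1/2}\chi^2\Gamma_0^{1/2}$ has the same spectrum as $\chi\Gamma_0\chi$, and the commutator term is $\beta$ times the difference of their energies. The relative entropy of the former state is at most the first term, by joint convexity applied to the spectral resolution of $\chi$.

Taking $\chi\propto e^{F/2}$ for a function $F$ of the positions gives

$$\log\langle e^F\rangle\le\sup_\Gamma\left[\Gamma\left(F+\tfrac\beta4|\nabla F|^2\right)-\Delta\right]. \tag{24}$$

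Put $\varphi_m=m*(1+|x|)^{-4}$. Lemma 3 and (24) yield

$$\big\langle e^{\lambda\int\Phi\,dm}\big\rangle\le e^{\lambda(\alpha r_++2\eta)|m|}\qquad(0\le\lambda\le1/2\eta), \tag{25}$$

$$\big\langle e^{\tau\sum_i\varphi_m(x_i)}\big\rangle\le e^{C\tau|m|/g}\qquad(0\le\tau\le\tau_0). \tag{26}$$

In (25) the gradient term is a field of a kernel of size $o(1)$, as above. In (26) we use $|\nabla\varphi_m|^2\le C\varphi_m$.

Call a finite set $S$ *sparse* if every cube of side $r\ge1$ contains at most $16r^{1/4}$ of its points. Its counting measure divided by 16 is thin.

In the liquid we also need a lower bound on the local density. Choose normalized real functions $f_z$, supported within distance $r_0$ of $z$, with $\int|\nabla f_z|^2\le\lambda_0/4$. Let $S$ be sparse with spacing above $2r_0+4$. Displace the field in $\Gamma$ by $\sqrt{t/g}\sum_{z\in S}e^{i\vartheta_z}f_z$. This preserves entropy. Averaged over independent phases, the energy changes by at most

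$$\frac tg\sum_{z\in S}\left[\frac{\lambda_0}4+|\mu'|+Ct+Cg\Gamma(N_z)-\Gamma(\Phi(z))\right]+\frac{t\eta}g(|S|+\Delta).$$

Here $N_z$ counts particles within distance $r_0+1$ of $z$; its term bounds the direct repulsion and the exchange energy. The last term accounts for the oscillation of $A$. The change is at least $-\Delta/\beta$. For small fixed $t$, (19) therefore gives $\sum_S\Gamma(N_z)\ge c|S|/g-C\Delta$.

Apply (24) to a small negative multiple of a smoothed particle count. For some $c_1>0$,

$$P\big(\text{each }z\in S\text{ has fewer than }c_1/g\text{ particles within }r_0+2\big)\le e^{-c|S|/g}. \tag{27}$$

## 7. Paths and blocks

The Feynman-Kac formula gives a probability $P$ on Brownian bridges of duration $\beta$, joined into cycles. Similarly, $\langle N_0\rangle$ is the mass of a positive measure $P^\circ$ on configurations with one additional open path. Let a bar denote the average over $[0,\beta]$. The Golden-Thompson inequality and $N_0\le N$ give

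$$Ee^{\bar F}\le\langle e^F\rangle,\qquad E^\circ e^{\bar F}\le\langle Ne^F\rangle\le C_gV\langle e^{2F}\rangle^{1/2}. \tag{28}$$

*Tempered points.* Let $\Psi_z=\max_a\Phi(a)/(1+|a-z|)$, over cell centers $a$. With $y_a=\sqrt{1+|a-z|}$,

$$e^{2\Psi_z}\le e^2\Big(1+\sum_ae^{-2y_a}e^{2\Phi(a)/y_a}\Big).$$

For sparse $S$ and any choice of $a(z)$, the measure $\sum_S\delta_{a(z)}/y_{a(z)}$ is thin up to an absolute factor. To check this, group the points by dyadic values of $|a(z)-z|$. Expanding the product and using (25) gives

$$\big\langle e^{2\sum_S\Psi_z}\big\rangle\le C^{|S|}. \tag{29}$$

Call $z$ *tempered* if $\bar\Psi_z\le\Lambda$. A bridge staying within distance $d$ of such a point has attraction at most $\beta\Lambda(2+d)$.

*Segments.* A segment $s$ is a string of consecutive distinct bridges. Let $\mathcal A(s)$ be its attraction with the whole configuration. For $f\ge0$ invariant under time reversal, put

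$$T(x,y)=\sum_{q\ge1}e^{q\beta\mu'}\int f\,dW^{q\beta}_{xy},$$

where $W$ is the unnormalized Wiener bridge measure. Suppose that $T(x,y)$ and $\int T(x,y)\,dy$ are at most $\varphi(x)=\tau\sum_S(1+|x-z|)^{-4}$, with $\tau$ small. Then, summing over families of disjoint segments,

$$E\sum_{\{s\}}\prod_sf(s)e^{-\mathcal A(s)}\le e^{C\tau|S|/g}. \tag{30}$$

To prove this, drop all interactions of the chosen segments. Chains of segments between the remaining bridges sum to $(1-T)^{-1}$. Cycles made of segments alone give $\exp\sum_q\operatorname{Tr}T^q/q\le e^{2\int\varphi}$. The left side is thus at most $e^{2\int\varphi}$ times the mean of the multiplicative second quantization of $(1-T)^{-1}$. The Schur test gives $\pm T\le\varphi$, so $0\le(1-T)^{-1}\le e^{2\varphi}$, and (26) applies.

The same bound holds for $E^\circ$ with an extra factor $C_gV$. For this, add the constant kernel $V^{-2}$ to $T$, keep the terms linear in it, and use $\langle e^{4N/V}\rangle\le C_g$.

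*Blocks.* Put $B=1000$. Given a grid of boxes, group them into nested $j$-blocks with $B^j$ boxes per side. If some boxes are declared bad, call a $j$-block bad when at least two of its $(j-1)$-blocks are bad. A bad $j$-block contains a binary tree of $2^j$ bad boxes. Their centers form a sparse set, and there are at most $B^{6\cdot2^j}$ such sets in the block.

## 8. Normal phase

**Lemma 4.** *If $I$ lies in the gas window, then $\langle N_0\rangle\le(\log L)^C$.*

*Proof.* Constants here may depend on $g$. Use boxes of side $R'$, identified with their centers, and take $d_0\ge10R'$. Fix $\varepsilon=B^{-6}/2$. We claim that, for sparse $S$, the $P^\circ$-mass of open paths of diameter at least $R'$ visiting every box of $S$ is at most $CV\varepsilon^{|S|}$.

Call $z$ *calm* if it is tempered and $\bar\Phi(z)\le g/2$. Since $\alpha r_+\le g/20$, estimates (25), (28) and (29) give the required bound when half of $S$ is not calm, provided $\Lambda$ is large and $\eta$ small.

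Otherwise, start from a bridge visiting a calm box and add adjacent bridges until the diameter reaches $R'$. Either the last bridge has diameter at least $R'$, and we keep it alone, or we obtain a string of diameter between $R'$ and $2R'$. Select a maximal disjoint family of these segments. Every calm point of $S$ is within $3R'$ of a selected segment.

Apply (30) to segments of these two kinds that come within $3R'$ of $S$. Let $f$ contain a factor $e^\lambda$ for each point of $S$ within that distance; there are at most $C(\operatorname{diam}s)^{1/4}$ such points. Let it also contain the exponential of the bound on $\mathcal A$. This bound is $C\Lambda\operatorname{diam}s$ for a single bridge and $q\beta g/2$ for a string of $q\ge2$ bridges.

Single bridges have Gaussian diameter tails. Since $\mu'<-3g/4$, strings contribute at most

$$Ce^{C\lambda R'^{1/4}}\sum_qe^{-q\beta g/4-cR'^2/q}\le Ce^{-c'R'}.$$

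So $\tau\to0$ as $R'\to\infty$ at fixed $\lambda$. The mass in question is at most $CVe^{-\lambda|S|/2+C\tau|S|/g}$. Choosing $\lambda$ and then $R'$ large proves the claim.

Lift the open path to $\mathbb R^3$ and declare the visited boxes bad. A piece of sup-norm diameter $B^jR'$ meets a bad $j$-block. Indeed, it meets at most 27 such blocks, and it contains more than 27 well separated pieces of diameter $B^{j-1}R'$, to which induction applies. Paths of diameter at least $B^jR'$ therefore have mass at most $CV^22^{-2^j}$.

Choose $j$ minimal with $2^j\ge2\log_2V$. The shorter paths contribute at most $C(B^jR')^3$, because $\langle\psi^\dagger(x)\psi(y)\rangle$ is at most the density. ∎

## 9. Bose-Einstein condensation

**Lemma 5.** *If $I$ lies in the liquid window, then $\langle N_0\rangle\ge2V$.*

The proof adds random marks to the paths so that, conditionally, the remaining variables are integer currents with a product weight.

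Call events indexed by boxes *$\varepsilon$-rare* if their intersection over any sparse $S$ has probability at most $\varepsilon^{|S|}$. The union of two such families is $2\sqrt\varepsilon$-rare. We say simply *rare* when $\varepsilon$ can be made as small as required.

*Regular boxes.* Apply (30) to single bridges of diameter above $R_1$ with an endpoint within $r_0+2$ of $S$, taking $f=2\exp[\beta\Lambda(r_0+4+\operatorname{diam}s)]$. This bounds the exponential moment of the number of such bridges starting near tempered points. Choose $R_1$ so large that $C\tau<c_1/4$.

Use boxes of side $R=2(r_0+2+R_1)$. Call a box *regular* if its center is tempered, it contains at least $c_1/2g$ entire bridges, and the time-averaged number of particles within $10R$ is at most $\Lambda'/g$. By (26)–(30), irregular boxes are rare for large $\Lambda,\Lambda'$ and small $g$. We work inside a largest block of side at most $L/2$.

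*Marks.* Cut every bridge at time $\beta/2$ into two *pieces*. A first half has type $z$ if both endpoints lie in the box $z$. A second half has type $(z,z')$ if it goes from $z$ to an adjacent box $z'$. In both cases the piece must also stay in its *region*, the unit neighborhood of the boxes concerned. For given endpoints, the Wiener mass $q(x,y)$ of a type is at least a constant $\kappa_1>0$.

Let $u_{ij}$ be the time-integrated interaction of two simultaneous pieces, at least one of them typed. Let $\bar u_{ij}\ge u_{ij}$ be the interaction for the potential $gw(0)\mathbf 1_{|x|\le1}$, with distances measured from the whole region of each typed piece. Independently draw a bond between them with probability $1-e^{u_{ij}-\bar u_{ij}}$. Also toss a coin with success probability $\kappa_1/q(x,y)$ for each typed piece. A typed piece is *loose* if its coin succeeds and it has no bond.

In the marked measure, a loose piece interacts through $\bar u$, which depends only on its type. Its path integrates to the constant $\kappa_1$.

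Delete the loose first halves. What remains consists of cycles and open strands. A strand consisting of one loose second half is a *link*. Freeze, that is, condition on, all cycles and all other strands with their marks. Let $y_{zz'}$ be the number of links of type $(z,z')$. Their weight is

$$e^{-\bar U}\prod_zk_z!\prod_{(z,z')}\frac{\zeta^{y_{zz'}}}{y_{zz'}!},\qquad\zeta=\kappa_1^2R^6e^{\beta\mu'}. \tag{31}$$

Here $k_z$ is the number of strands starting in $z$, which must equal the number ending there. The factor $k_z!$ counts their pairings, and $\bar U$ sums the relevant $\bar u_{ij}$.

Introduce variables $r_z$ by $k_z!=\int_0^\infty r_z^{k_z}e^{-r_z}dr_z$, and freeze them. Each link acquires a factor $\sqrt{r_zr_{z'}}$. Give every edge with $r_z,r_{z'}\ge M$ a set of $M$ *channels*. Each of its links independently enters any given channel with probability $1/(8\sqrt{r_zr_{z'}})$. Freeze all links outside channels, and all channels containing both directions. Each other channel $e$ carries a signed count $\xi_e\in\mathbb Z$.

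Up to a constant, $\bar U=\sum_eb_e^\pm|\xi_e|+\sum_zQ_z(\xi)$, where the superscript is the sign of $\xi_e$. The first sum is the interaction with the frozen part. The second is the mutual interaction, with $Q_z$ depending only on channels within a fixed number of boxes of $z$. For small $g$,

$$0\le Q_z\le CgM\sum_{e\text{ near }z}\xi_e^2\le M^{-3}\sum_{e\text{ near }z}\xi_e^2.$$

Accept $z$ with probability $\exp(Q_z-M^{-3}\sum\xi_e^2)$. If it is rejected, freeze the channels near it. The channels still unfrozen are *active*. Given all frozen data $\mathcal F$, their weight is a product:

$$W(\xi)=\prod_ew_e(\xi_e),\qquad w_e(\xi)=\frac{(\zeta e^{-b_e^\pm}/8)^{|\xi|}}{|\xi|!}\,e^{-q_e\xi^2},\qquad0\le q_e\le1. \tag{32}$$

The only constraint is $\operatorname{div}\xi=s(\mathcal F)$. Denote the constrained sum by $Z_0(\mathcal F)$.

*Good boxes.* Call $z$ good if $r_z\ge M$ and each edge at $z$ has at least $M/2$ active channels with $b_e^\pm\le\Lambda''$. This depends only on $\mathcal F$. We show that bad boxes are rare for large $M$ and small $g$.

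We may assume that the nearby boxes are regular. Then $b_e^\pm\le\Lambda''$ for a constant independent of $M$ and $g$. Also, every first half of type $z$ has $\sum_j(\bar u_{ij}-u_{ij})\le C$.

Pick $M'$ such halves in each box of $S$. Independently, with probability at least $c$, each passes its coin and has no bond to an unpicked piece. The probabilities of bonds from the picked pieces of one box to other picked pieces sum to at most $CgM'^2$. Covering $q$ given boxes by such bonds takes at least $q/2$ distinct bonds, so it has probability at most $(C'gM'^2)^{q/2}$. Choosing $M'$ large and then $g$ small makes $k_z<2M$ rare.

If $k_z\ge2M$, then $r_z<k_z/2$ has probability at most $e^{-cM}$. If $r\ge k/2$ at both ends of an edge, the number of links of one direction entering channels is binomial with mean at most $M/4$. It exceeds $M/2$ with probability at most $e^{-cM}$. When this happens on no nearby edge, at most half of the channels contain both directions, and rejection has probability at most $C/M$. At each stage the choices for different boxes or edges are conditionally independent. Hence bad boxes are rare.

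By Section 7, a $j$-block is bad with probability at most $(B^6\varepsilon)^{2^j}$. Fix boxes $z_0\ne z_1$. For small $\varepsilon$, with probability at least $1/2$, no block containing either of them has a bad immediate sub-block. Call such $\mathcal F$ *favorable*.

*Routes.* For favorable $\mathcal F$ there is a random self-avoiding route of good boxes from $z_0$ to $z_1$ such that the number $X$ of boxes shared by two independent copies satisfies

$$Ee^{tX}\le e,\qquad t=1/(12B). \tag{33}$$

Start with the single top block and refine level by level. On each face crossed by the route, choose a pair of adjacent sub-blocks as a gate. Its two tangential coordinates are uniform among those differing from the coordinates of the bad sub-blocks on either side.

In each block containing neither endpoint, choose a pivot uniformly among the sub-blocks sharing no coordinate with the bad one. Join both gates to the pivot by changing one coordinate at a time, the normal coordinate first, and erase loops. Each of the six line segments has two independent random fixed coordinates. The path therefore avoids the bad sub-block, has length at most $6B$, and visits any given sub-block with probability at most $6/(B-2)^2$. In the terminal blocks, use shortest paths.

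Let $X_j$ be the overlap at level $j$. Condition on both routes at this level and on the refinement of the second. In a shared nonterminal block, the new overlap $X'$ is at most $6B$ and has mean at most $36B/(B-2)^2<1/16$. Thus $Ee^{2t'X'}\le e^{t'/4}$ for $0\le t'\le t$. Blocks at even positions along the first route are refined independently, as are those at odd positions. The Cauchy-Schwarz inequality gives

$$Ee^{t'X_{j-1}}\le e^{6Bt'}Ee^{t'X_j/8}.$$

Iteration proves (33).

*Second moment.* At each step of the route, choose uniformly one of the channels in the definition of a good box. This defines a unit current $\pi$ from $z_0$ to $z_1$. On these channels the second differences of $\log w_e$ are bounded, independently of $M$ and $g$. For two such currents with $X^*$ common channels,

$$W(\xi-\pi)W(\xi-\pi')\le C^{X^*}W(\xi)W(\xi-\pi-\pi').$$

By (33), $EC^{X^*}\le E(1+2C/M)^X\le e$ for large $M$.

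Let $Z_\pm$ be the sum of $W$ subject to $\operatorname{div}\xi=s\pm(\delta_{z_0}-\delta_{z_1})$. Summing over the currents of $Z_+$, we get

$$Z_0^2=\Big(\sum_\xi EW(\xi-\pi)\Big)^2\le Z_+\sum_\xi\frac{EW(\xi-\pi)W(\xi-\pi')}{W(\xi)}\le eZ_+Z_-.$$

In particular, $Z_++Z_-\ge Z_0$.

Finally, apply the same marking to configurations with an open path from $z_0$ to $z_1$. Keep only those in which the path begins with a loose first half. There is now one extra strand start in $z_0$ and one extra strand end in $z_1$. Formula (31) holds with $k_z$ the larger of the two numbers, and with a factor $R^3$ for the free starting point. The frozen data have the same weight as before, multiplied by $R^3\sqrt{r_{z_0}r_{z_1}}$, and the active currents sum to $Z_+$. The reversed path gives $Z_-$. Integration over favorable $\mathcal F$ yields

$$\int_{z_0}\int_{z_1}\langle\psi^\dagger(x)\psi(y)\rangle\,dx\,dy\ge R^3M/4.$$

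The integrand is nonnegative everywhere. Summing over pairs of boxes gives $\langle N_0\rangle/V\ge cM/R^3$, with $c$ depending only on $B$. Since $M$ is chosen after $R$, Lemma 5 follows. ∎

## 10. Symmetry breaking

We now prove Theorem 1. The nearest image Hamiltonian has the form assumed in Section 5. Since $p$ is convex, its chemical potential $\mu'$ can be written as

$$\mu'=\mu+\alpha_n\sigma,\qquad\sigma\in I=[p'_-(\mu),p'_+(\mu)].$$

For $\mu'=\mu_*$, positivity of the densities gives $\mu<\mu_*$, and Lemma 4 proves (3). For fixed $\mu'\in(\mu_*,\mu_2)$ and large $L$ we have $\mu>\mu_*$, and Lemma 5 proves (4).

For such $\mu'$, we use a trial state of the kind introduced in [18]. Put $X=a_0+a_0^\dagger$, $s^2=\langle X^2\rangle\ge4V$, and $\chi=(1-X/s)/\sqrt2$. Gauge invariance gives $\langle\chi^2\rangle=1$ and $\langle\chi X\chi\rangle=-s$. The right side of (23) is bounded in $L$, because $\langle N^2\rangle=O(V^2)$ and $\int|v_L|$ is bounded. The finite-volume pressure therefore satisfies

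$$p_L(\mu',\nu)-p_L(\mu',0)\ge2\nu-o(1).$$

By (14) and convexity, $p_L$ is locally Lipschitz uniformly in $L$. Letting $L\to\infty$ and then $\mu'\downarrow\mu_*$ gives the same inequality at $\mu_*$. Since $p_L$ is convex in $\nu$ and $\partial_\nu p_L=-2\langle a_0\rangle_\nu/\sqrt V$, we obtain (5). ∎

The other two questions are settled by the same example. By (19) with $\Gamma=\Gamma_0$ and small $\eta$, the density of the Gibbs state at $\mu_*$ is at most $1/10$. By (5), the quasiaverage of the density is at least 1, whatever the phase of the source. So the Gibbs average is not the phase average of the quasiaverages.

The density bound also holds at $\mu_*+c\alpha_n$ for small $c>0$. A source $\nu_L$ changes the pressure by $O(\nu_L)$, while $\alpha_n$ is of order $(\log L)^{-\delta}$. Convexity in $\mu$ then gives, at $\mu_*$,

$$|\langle a_0\rangle_{\nu_L}|^2/V\le\langle N\rangle_{\nu_L}/V\le1/10+O(\nu_L/\alpha_n).$$

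Hence no source $\nu_L=V^{-\gamma}$ with $\gamma>0$ reproduces (5).

## 11. Sum over images

To prove Theorem 2, include the satellites and take $L=L_i$, so that $n=n_i$. Write $t=t_i$. On this torus the $i$th satellite falls on the origin and replaces $g$ by $g-t$. For cubes with side between $\sqrt L/2$ and $L$, all other errors in (13) are $o(t)$. Constants in this section may depend on $g$.

The image sum of the kernels with $j>n$ equals $[\alpha_n+O(\alpha_n/n)]/V$. Remove its minimum by a Gaussian transformation in $N$. The Gibbs state at $\mu$ becomes a mixture, over $\sigma$, of states of the Hamiltonian of Section 5 at $\mu+\alpha_n\sigma$. If $\tilde p_L$ is their pressure, the mixing density is proportional to

$$\exp\beta V\left[\Pi(\sigma)+O\big(\alpha_n(1+\sigma^2)/n\big)\right],\qquad\Pi(\sigma)=\tilde p_L(\mu+\alpha_n\sigma)-\alpha_n\sigma^2/2.$$

We first bound $\max\Pi$ from below. Put $r=p'_-(\mu)$. By (18), there are arbitrarily large Dirichlet cubes with density $r+o(1)$ and $D=o(t)$. Since $\hat w\ge0$, the attraction of the $i$th satellite there is at most $t\sum_{j<j'}w(x_j-x_{j'})+tbN$. Use this bound and cut, as in Lemma 2, into cubes of side $\ell=\sqrt L-1$. We find a density $\rho$ at which $D_\ell$, with $F_\ell$ computed for the coupling $g-t$, is at most $tbr+o(t)$. Tiling the torus with such cubes gives

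$$\max\Pi\ge\Pi(\rho)\ge p(\mu)-tbr-o(t). \tag{34}$$

Conversely, cutting the torus into cubes of level $k\in(n/2,n]$ gives

$$\Pi(\sigma)\le p(\mu)-\min_\rho\left[D_{\ell_k}(\rho)+\tfrac12\alpha_n(\rho-\sigma)^2\right]+Ct(1+\sigma^2).$$

Apart from an exponentially small weight, the mixture is thus carried by bounded $\sigma$ for which $\Pi(\sigma)$ obeys the lower bound (34). These satisfy (18) for $k>n/2$, and then for all $k$ by (17). They are admissible, so Sections 5–9 apply with $I=\{\sigma\}$.

For fixed $\mu\in(\mu_*,\mu_2)$, comparing (18) with (16) at a slightly smaller chemical potential shows that these $\sigma$ lie in the liquid window. This proves (4), and (5) follows as in Section 10.

At $\mu_*$ we must exclude the liquid. Let $\bar\rho$ be the mean density of a liquid component, and $\bar w$ its mean value of $V^{-1}\sum_{j<j'}w(x_j-x_{j'})$. Localize this state in a cube of side $L-1$ and repeat it independently with period $L$. In this trial state the coupling inside each cube returns to $g$. The $i$th satellite acts between independent cubes with the same density profile, so its attraction per unit volume is at least $t\bar\rho^2/2-o(t)$. The kernels with $j>n$ give $\alpha_n\bar\rho^2/2-o(t)$. The variational principle yields

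$$\Pi(\sigma)\le p(\mu_*)-t(\bar\rho^2/2-\bar w)+o(t). \tag{35}$$

By (19), the attraction per unit volume in the torus state is at most $\alpha\bar\rho^2/2+O(\eta)$. Since $\tilde p_L\ge0$, comparison with the ideal gas gives

$$g\bar w\le\alpha\bar\rho^2/2+\mu_*\bar\rho+p_c+O(\eta)+o(1).$$

In the liquid window $|\mu_*|\bar\rho\ge\lambda_0/2\ge3p_c$ for large $\beta$. Hence $\bar\rho^2/2-\bar w\ge p_c/g\ge1$ for small $\eta$. But $br<1/20$ at $\mu_*$, so (35) is incompatible with (34). The mixture is carried by the gas, and Lemma 4 gives $\langle N_0\rangle/V\to0$. ∎

## 12. Conclusion

For stable pair interactions in three-dimensional periodic cubes, we have shown the following.

- Gauge symmetry breaking does not imply ordinary BEC. The left side of (2) can vanish while the right side is positive. With nearest images this holds as $L\to\infty$ without restriction, and with the image sum along a sequence of cubes.

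- A fixed radial pair potential can produce a first-order transition from a normal gas to a Bose-condensed liquid.

- The gauge invariant Gibbs state need not be the phase average of the quasiaverages.

- Sources vanishing as a power of the volume need not reproduce the quasiaverages.

The examples use a coexistence point and a slowly decaying attraction. They do not decide whether the converse of (2) holds for finite-range potentials, or away from phase coexistence. They show that any proof of it needs a hypothesis beyond superstability and integrability.
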